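# The composite Fulde-Ferrell superfluid as the unrestricted mean-field ground state of an asymmetric three-component Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional Fermi gas in which Raman lasers couple components 1 and 2, while only components 1 and 3 interact, was recently found to support a composite Fulde-Ferrell superfluid. That finding was numerical and assumed a plane-wave order parameter. We prove that, for sufficiently strong spin-orbit coupling and in an explicit window of chemical potentials, this state is the unique zero-temperature mean-field ground state among all periodic order parameters. Larkin-Ovchinnikov stripes, pair crystals and vortex lattices are thereby excluded, although the state has a gapless Fermi surface. We also derive the pairing momentum to second order in the Raman coupling across the BCS-BEC crossover. Contrary to its reported invariance, it depends on the chemical potentials and on the binding energy.

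## I. Introduction

Ultracold Fermi gases allow interactions, populations and single-particle dispersions to be tuned separately. This makes them a natural setting for pairing at finite momentum. The order parameter may then be a single plane wave, as proposed by Fulde and Ferrell (FF) [1], or a modulated pattern, as proposed by Larkin and Ovchinnikov (LO) [2]. A calculation restricted to plane waves cannot decide between the two.

Zhou, Cui and Yi [3] showed that FF pairs form when a gas with spin-orbit coupling (SOC) interacts spin-selectively with a third component; see also Ref. [4]. Lu, Zhou and Zhang [5] studied this model in two dimensions at strong SOC, where the lower band has a double well. By numerical minimization over plane waves they found a composite FF (CFF) phase. They reported that its pairing momentum is independent of the chemical potentials and of the binding energy. They left open whether the phase survives LO order and how it evolves toward the BEC side.

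Rigorous results that exclude modulated pairing are known for spin-balanced systems [6,7]. The recent rigorous analysis of an imbalanced gas in Ref. [8] assumes translation invariance. Neither applies to the CFF state, which is imbalanced and gapless.

In this paper we answer both questions of Ref. [5] when the Raman coupling is small compared with the SOC scale. We bound the energy of an arbitrary periodic order parameter from below by the CFF energy plus a measure of the distance between the two states. The proof rotates the state by a unitary that follows the local phase of the order parameter, including through vortex cores. This reduces the problem to a balanced superfluid and a Fermi sea. We control the Fermi sea with the method of Frank, Lewin, Lieb and Seiringer [9] and Rumin [10].

Section II defines the thermodynamic potential. Section III states and proves the ground-state theorem. Section IV derives the pairing momentum, and Sec. V concludes.

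## II. Model

We set $\hbar^2/2m=1$ and use the single-particle Hamiltonian of Ref. [5],

$$
H_0(k)=\begin{pmatrix}k^2-\mu_{12}+\alpha k_x&h&0\\ h&k^2-\mu_{12}-\alpha k_x&0\\0&0&k^2-\mu_3\end{pmatrix},
$$

with $\alpha,h\ge0$. Components 1 and 3 attract through a contact coupling $g_\Lambda$. It is renormalized by the binding energy $E_b>0$ through $g_\Lambda^{-1}=\int_{|p|<\Lambda}(2p^2+E_b)^{-1}$. Momentum integrals carry the measure $d^2p/(2\pi)^2$ unless a measure is shown. We write $\langle x\rangle=\sqrt{1+x^2}$ and

$$
\mu_1=\mu_{12}+\frac{\alpha^2}{4},\qquad \mu=\frac{\mu_1+\mu_3}{2},\qquad \zeta=\frac{\mu_1-\mu_3}{2},\qquad \epsilon=\frac{h}{\langle\alpha\rangle}.
$$

For $h<\alpha^2/2$, the level $\mu_{12}$ cuts the double well when $-h^2/\alpha^2<\mu_1<\alpha^2/4-h$. This is the CFF regime.

The order parameter $\Delta(r)=\sum_k\Delta_ke^{ik\cdot r}$ may be any plane wave multiplied by a smooth periodic function. The lattice and the size of its cell are arbitrary. We call such fields periodic.

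Choose a vector $Q=q-\alpha\hat x/2$ and put $D=\Delta e^{-iQ\cdot r}$. With $p=-i\nabla$, the Bogoliubov-de Gennes operator is

$$
M[D]=\begin{pmatrix}\xi_1&h&D\\h&\xi_2&0\\D^*&0&-\xi_3\end{pmatrix},\qquad
\begin{aligned}\xi_1&=(p+q)^2-\mu_1,\\ \xi_2&=(p+q-\alpha\hat x)^2-\mu_1,\\ \xi_3&=p^2-\mu_3.\end{aligned}
$$

Let $\tau$ be the trace per unit area and $\tau_\Lambda$ its restriction to $|p|<\Lambda$. An overline denotes a spatial average. With $\Sigma=\mathrm{diag}(1,1,-1)$, the thermodynamic potential per unit area at zero temperature is

$$
\Omega[\Delta]=\lim_{\Lambda\to\infty}\Big\{-\tfrac12\tau_\Lambda\big(|M[D]|-\Sigma M[0]\big)+\overline{|D|^2}/g_\Lambda\Big\}.\tag{1}
$$

For plane waves this is the potential minimized in Ref. [5]. The standard symbol expansion for elliptic operators [11] gives

$$
\operatorname{sgn}M[D]=\Sigma+p^{-2}(M[D]-M[0])+O(|p|^{-3}).\tag{2}
$$

The first term in Eq. (1) therefore has the integrand $-\overline{|D|^2}/2p^2+O(|p|^{-3})$. Hence the limit exists and is unchanged by a shift of the cutoff. In particular it does not depend on the choice of $q$.

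We write $\|X\|^2=\tau(X^\dagger X)$ for operators and $\|V\|^2=\overline{|V|^2}$ for functions of $r$. We repeatedly use

$$
\|f_1(p)Vf_2(p)\|^2=\sum_k|V_k|^2\int|f_1(p+k)f_2(p)|^2 .
$$

The projector on component $j$ is $P_j$, and $P=P_1+P_3$.

## III. Composite FF pair for strong SOC

The balanced two-dimensional gas has the order parameter $\Delta_*=\sqrt{E_b(E_b+2\mu)}$ [12]. Its quasiparticle gap is $E_g=\Delta_*$ for $\mu\ge0$ and $E_g=E_b+\mu$ for $\mu<0$. We work in the window

$$
E_b+2\mu>0,\qquad |\mu_1-\mu_3|<E_g .\tag{3}
$$

**Theorem 1.** *Let $(\mu_1,\mu_3,E_b)$ range over a compact subset of the window (3). There are constants $\epsilon_0,c,C>0$, depending only on this subset, with the following property. For every $\alpha$ and every $h\le\epsilon_0\langle\alpha\rangle$, there are $\Delta_0>0$ and $Q=(q_x-\alpha/2)\hat x$, with $|\Delta_0-\Delta_*|+|q_x|\le C\epsilon$, such that every periodic $\Delta$ satisfies*

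$$
\Omega[\Delta]-\Omega[\Delta_0e^{iQ\cdot r}]\ge c\,\mathcal N,\tag{4}
$$

*where*

$$
\mathcal N=\big\||\Delta|-\Delta_0\big\|^2+\sum_k\min(1,|k-Q|^2)\,|\Delta_k|^2 .
$$

Three consequences follow.

(1) The plane wave is the only ground state, up to a global phase.

(2) For any given $h$, the theorem applies once $\alpha\ge h/\epsilon_0$ at fixed $\mu_1$.

(3) An LO state, for which $|\Delta_k|=|\Delta_{-k}|$, has $\mathcal N\ge(\|\Delta\|-\Delta_0)^2+\frac12\min(1,Q^2)\|\Delta\|^2$. Its energy density therefore exceeds the CFF value by at least $\frac c3\Delta_0^2\min(1,Q^2)$.

In the proof, the constants $c$, $C$ and those in $O(\cdot)$ are uniform in $\alpha$, $h$, $\Delta$ and the lattice, except in statements about cutoff limits.

### A. The plane-wave state

Put $\xi=p^2-\mu$ and $E=\sqrt{\xi^2+\Delta_0^2}$. For a dispersion $e(p)$ to be chosen, define

$$
M^0[D]=\begin{pmatrix}\xi&0&D\\0&e&0\\D^*&0&-\xi\end{pmatrix},\qquad L=\mathrm{diag}(E,|e|,E),\qquad S_0=L^{-1}M^0[\Delta_0].
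$$

Let $M_c=M[\Delta_0]$ and $S_c=\operatorname{sgn}M_c$. We also need the weight $\ell=\mathrm{diag}(\ell_1,|e|,1)$. Here $\ell_1=\langle p\rangle^2$ for $\alpha/2\le|p|\le2\alpha$, and $\ell_1=\langle p\rangle$ elsewhere. It satisfies $\ell\le CL$ and $\int\ell_1E^{-2}\le C$.

**Lemma 1.** *Let $|\Delta_0-\Delta_*|$ and $\epsilon'=\epsilon+|q|$ be small. There are a dispersion $e$, with Hessian between $1$ and $3$, and an orthogonal matrix $W(p)$ such that $Z=W^\dagger M_cW-M^0[\Delta_0]+\zeta P$ obeys*

$$
S_c=WS_0W^\dagger,\quad [Z,S_0]=0,\quad \ell^{-1/2}Z\ell^{-1/2}=O(\epsilon'),\quad W-1=O(\epsilon'w).\tag{5}
$$

*Here $w=\langle p\rangle^{-3}$ at large $p$, and $\int w$, $\int\langle p\rangle^2w^2$ and $\sup\langle p\rangle w$ are at most $C$. Moreover, $\int|(S_c)_{12}|\le C\epsilon'/\langle\alpha\rangle$.*

*Proof.* Write $M_c=M_{00}+\Xi$, with

$$
\Xi=(2p\cdot q+q^2)P_1+h\big(|1\rangle\langle2|+|2\rangle\langle1|\big).
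$$

The matrix $M_{00}$ has the eigenvalue $\xi_2$ on $|2\rangle$ and the eigenvalues $\lambda_\pm=-\zeta\pm E$ on vectors $z_\pm$. The third component of $z_+$ and the first component of $z_-$ are $O(\langle p\rangle^{-2})$. By Eq. (3), $\pm\lambda_\pm\ge\max(2\nu,c\langle p\rangle^2)$ for a constant $\nu>0$.

Let $\mathcal B$ be the disc $\xi_2\le\nu$. It has bounded radius, and on it $\langle p\rangle^2$ and $\ell_1$ are comparable to $\langle\alpha\rangle^2$. Take $w=\langle p\rangle^{-3}+\langle\alpha\rangle^{-1}1_{\mathcal B}$.

Where $|\xi_2|\ge\nu/2$, we have $\ell_1|\xi_2|\ge c\langle\alpha\rangle^2$, and $e$ will be comparable to $\xi_2$. Thus $\ell^{-1/2}\Xi\ell^{-1/2}=O(\epsilon')$ there, and $M_c$ has the same signature as $M_{00}$.

*Outside $\mathcal B$.* Set $e=\xi_2$. There is one negative eigenvalue $\lambda$, and the trial vector $z_-$ gives $\lambda\le-c\langle p\rangle^2$. Hence $\xi_2-\lambda\ge c\omega$, where $\omega=\langle p\rangle^2+\alpha^2$.

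The eigenvector $z$ has $z_2=-hz_1/(\xi_2-\lambda)$. Its part $(z_1,z_3)$ is the lower eigenvector of the $(1,3)$ block of $M_{00}$, with the first diagonal entry shifted by

$$
2p\cdot q+q^2-\frac{h^2}{\xi_2-\lambda}=O(\epsilon'\langle p\rangle).
$$

The mixing angle of this block has derivative $O(E^{-2})$ with respect to the shift. Therefore

$$
z-z_-=O(\epsilon'\langle p\rangle^{-3}),\qquad z_1=O(\langle p\rangle^{-2}),\qquad z_2=O(h\omega^{-1}\langle p\rangle^{-2}).
$$

Let $W=1+K$ be the plane rotation taking $z_-$ to $z$. Then $K=O(\epsilon'\langle p\rangle^{-3})$, and its second row is $O(z_2)$. It follows that $\ell^{1/2}K$ and $\ell^{-1/2}M_cK$ are $O(\epsilon')$. This bounds each term of $Z=\Xi+K^\dagger M_c+M_cK+K^\dagger M_cK$.

*Inside $\mathcal B$.* Here $\Xi=O(\epsilon'\langle\alpha\rangle)$, while $\lambda_+$ is separated from the other two eigenvalues by $c\langle\alpha\rangle^2$. In the shell $|\xi_2|\le\nu$, all three are so separated. Matrix perturbation theory gives $W=1+O(\epsilon'/\langle\alpha\rangle)$ such that $W^\dagger M_cW$ is block diagonal with respect to these groups. It equals $M_{00}$, plus the block-diagonal part of $\Xi$, plus $O(\epsilon'^2)$.

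In the shell, the middle eigenvalue solves $\lambda=\xi_2-h^2G(\lambda,p)$, where $G$ is the $11$ element of the resolvent of the $(1,3)$ block of $M_c$. The function $G$ and its derivatives are $O(\langle\alpha\rangle^{-2})$. Thus $\lambda-\xi_2=O(\epsilon^2)$, together with two derivatives. Set

$$
e=\xi_2+\theta(\xi_2)(\lambda-\xi_2),
$$

where $\theta$ is smooth, equals $1$ on $[-\nu/2,\nu/2]$, and vanishes outside $[-\nu,\nu]$. The Hessian of $e$ is $2+O(\epsilon^2)$, and the second row and column of $Z$ vanish for $|\xi_2|\le\nu/2$.

The bound on $Z$ now follows from $\ell^{-1/2}z_+=O(\langle\alpha\rangle^{-1})$ and $\Xi z_-=O(\epsilon'/\langle\alpha\rangle)$.

Finally, $(S_c)_{12}$ equals $-2z_1z_2$ outside $\mathcal B$ and is $O(\epsilon'/\langle\alpha\rangle)$ inside. This gives the last claim. ∎

We now fix $\Delta_0$ and $q$. At $h=0$ and small $q$, the shift $p\to p-q/2$ turns the plane-wave potential $\Omega^{(0)}(\Delta_0,q)$ into that of a balanced gas at chemical potential $\mu-q^2/4$, plus a constant. It has a nondegenerate minimum at $(\Delta_*,0)$ [12]. Its curvature in $q$ is the pair density

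$$
n_*=\Delta_*^2/(8\pi E_b).
$$

Since $\partial_h\Omega=-\int(S_c)_{12}$, Lemma 1 gives $|\Omega-\Omega^{(0)}|\le C\epsilon(\epsilon+|q|)$. A minimizer of $\Omega(\Delta_0,q)$ in a small fixed ball around $(\Delta_*,0)$ therefore lies within $C\epsilon$ of the center. We choose such a minimizer, so that $\epsilon'\le C\epsilon$.

Put $F=S_c-S_0$. Stationarity in $\Delta_0$ and $q$ reads

$$
\int F_{13}=2\Delta_0\kappa,\qquad \int p\,F_{33}=0,\qquad \kappa=\int\Big(\frac1{2p^2+E_b}-\frac1{2E}\Big).\tag{6}
$$

For the second condition, differentiate at fixed $p+q$ and use the evenness of $(S_0)_{33}$. By Eq. (5), $\int F$ and $\kappa$ are $O(\epsilon)$.

### B. Energy of the balanced reference gas

We append an inert fourth component, with diagonal entry $-\langle p\rangle^2$ in $M$ and $M^0$. On it we set $L=\langle p\rangle^2$, $\ell=W=1$ and $S_0=\Sigma=-1$. It does not change $\Omega$.

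Let $S$ be Hermitian, with $S^2=1$ and the periodicity of $M[D]$. Define

$$
\hat S=L^{-1}M^0[D],\qquad \mathcal G=\tfrac14\|L^{1/2}(S-\hat S)\|^2,
$$

and suppose that $\mathcal G$ is finite. Part (a) below is a zero-temperature form of the positivity argument for balanced systems [6,7].

**Lemma 2.** *As $\Lambda\to\infty$:*

*(a)* $-\frac12\mathrm{Re}\,\tau_\Lambda(M^0[D]S-L)+(\overline{|D|^2}-\Delta_0^2)/g_\Lambda\to\mathcal G+\kappa(\overline{|D|^2}-\Delta_0^2)$;

*(b)* $\limsup|\tau_\Lambda(PS)|\le4\mathcal G/\min E$;

*(c)* $\mathcal N\le C\mathcal G$.

*Proof.* (a) Expand the square defining $\mathcal G$ and use $S^2=1$. The cutoff trace is

$$
\tfrac14\tau_\Lambda\big(L+L^{-1}M^0[D]^2\big)-\tfrac12\mathrm{Re}\,\tau_\Lambda(M^0[D]S).
$$

The momentum-diagonal part of $M^0[D]^2$ has the diagonal entries of $L^2+(\overline{|D|^2}-\Delta_0^2)P$. This proves (a).

(b) On the $(1,3)$ block, let $J$ be complex conjugation followed by $i\sigma_y$. Under conjugation by $J$, the operator $P\hat SP$ is odd. Split $PSP=X+T$ into its odd part $X$ and its even part $T$. Then

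$$
\|P(S-\hat S)\|^2=\|P(S-\hat S)P\|^2+\tau\big(P-(X+T)^2\big)\ge\|T\|^2+\tau(P-X^2-T^2)=\tau(P-X^2).
$$

Both $X+T$ and $X-T$ are contractions. Compress them to $|p|<\Lambda$, where each Bloch fiber is finite dimensional, and diagonalize the compression of $X$. In that basis $|T_{ii}|\le1-|X_{ii}|\le1-X_{ii}^2$.

Since $\|X-\sigma_z\|$ is finite, the error from the compression vanishes as $\Lambda\to\infty$. Also $\tau_\Lambda X=0$. Hence $\limsup|\tau_\Lambda(PS)|\le\tau(P-X^2)\le4\mathcal G/\min E$.

(c) Because $S$ is Hermitian,

$$
C\mathcal G\ge\|P(\hat S-\hat S^\dagger)P\|^2=2\sum_k|D_k|^2\int\Big(\frac1{E(p+k)}-\frac1{E(p)}\Big)^2 .
$$

The integral is positive for $k\ne0$, behaves as $k^2$ at small $k$, and has a positive limit at large $k$. This bounds the second term of $\mathcal N$.

For the first term, let $f_y$ be a normalized Gaussian of fixed width in component 1, centered at $y$. Put $a=\langle f_y|\xi^2|f_y\rangle$ and $m(y)^2=\langle f_y||D|^2|f_y\rangle$. Then

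$$
(S-\hat S^\dagger)Ef_y=SEf_y-M^0[D]f_y .
$$

The two vectors on the right have lengths $\sqrt{a+\Delta_0^2}$ and $\sqrt{a+m^2}$, which differ by at least $c|m-\Delta_0|$. The squared length of the left side, averaged over $y$, is at most $4\mathcal G\sup E|\hat f|^2$, where $\hat f$ is the Fourier transform of the Gaussian. Thus $\|m-\Delta_0\|^2\le C\mathcal G$.

Finally, $\big|m(y)-|D(y)|\big|^2\le\int|D(r)-D(y)|^2|f_y(r)|^2d^2r$. The average of the right side is at most $C\sum_k\min(1,k^2)|D_k|^2$, which is already bounded. ∎

### C. Rotation to the local phase

The phase of $D$ is singular at vortices. The fourth component lets us replace it by a smooth unitary.

Let $\tilde D$ be the convolution of $\Delta_0D/|D|$, taken as $0$ where $D=0$, with a fixed Gaussian of unit mass. Its derivatives are uniformly bounded. Splitting $\Delta_0D/|D|$ into $D$ and a remainder of norm at most $\sqrt{\mathcal N}$ gives

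$$
\|\tilde D-D\|+\|\nabla\tilde D\|+\|\nabla^2\tilde D\|\le C\sqrt{\mathcal N}.
$$

In particular, the area fraction on which $|\tilde D|<\Delta_0/2$ is at most $C\mathcal N$.

Choose a smooth function $\vartheta$ that is $0$ below $\Delta_0/4$ and $\pi/2$ above $\Delta_0/2$. Set

$$
\phi=\frac{\tilde D}{|\tilde D|}\sin\vartheta(|\tilde D|),\qquad\psi=\cos\vartheta(|\tilde D|),\qquad U=1\oplus1\oplus\begin{pmatrix}\phi^*&-\psi\\\psi&\phi\end{pmatrix}.
$$

The unitary $U$ moves any Bloch phase of $D$ from component 3 to component 4, so it preserves traces per unit area. With $A=-iU^\dagger\nabla U$ and $\eta=D\phi^*-\Delta_0$, the estimates above give

$$
\|D-\Delta_0\phi\|,\ \|\psi\|,\ \|D\psi\|,\ \|\eta\|,\ \|A\|,\ \|A^2\|,\ \|\nabla A\|\ \le C\sqrt{\mathcal N}.\tag{7}
$$

Direct substitution gives $U^\dagger M[D]U=M_c+B$, where

$$
B=-p\cdot A-A\cdot p-A^2+(\mu_3+1)(U^\dagger P_3U-P_3)+\big(\eta|1\rangle\langle3|-D\psi|1\rangle\langle4|+\text{H.c.}\big).\tag{8}
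$$

The difference between $M[D]$ and $M^0[D]-\zeta P$ acts only on components 1 and 2, so it commutes with $U$. Hence the same $B$ appears in

$$
U^\dagger(M^0[D]-\zeta P)U=M^0[\Delta_0]-\zeta P+B .
$$

Now put $\delta=U^\dagger SU-S_0$. We claim that

$$
\|\ell^{1/2}\delta\|^2\le C\mathcal G.\tag{9}
$$

Since $\ell$ commutes with $U$ and $\ell\le CL$, it suffices to bound $\ell^{1/2}(\hat S-US_0U^\dagger)$. We examine $\hat S-US_0U^\dagger$ row by row.

- Row 1 is $E^{-1}(0,0,D-\Delta_0\phi,-\Delta_0\psi)$, and $\int\ell_1E^{-2}\le C$.
- Row 2 vanishes.
- In rows 3 and 4, put $b=1-\xi/E$. The first column contains $E^{-1}(D-\Delta_0\phi)^*+\Delta_0[E^{-1},\phi^*]$ and $-\Delta_0\psi E^{-1}$. The $33$ entry is $\psi^2b-\phi^*[b,\phi]$. The other nonzero entries each contain the factors $\psi$ and $b$.

Commutators obey $\|[f(p),\phi]\|^2\le\|\nabla\phi\|^2\int|\nabla f|^2$. Equation (7) therefore bounds the total squared norm by $C\mathcal N$, and Lemma 2(c) gives Eq. (9).

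### D. Excitations at the Fermi surface

The weight $|e|$ vanishes on the Fermi surface, so Eq. (9) does not control $\|\delta_{22}\|$. The next lemma is a substitute. It adapts the argument of Ref. [9] from a circular Fermi surface to the deformed one present here.

**Lemma 3.** *Let $V$ be periodic, and let $f_1(p),f_2(p)$ have compact support and modulus at most $1$. Then $|\tau(f_1Vf_2\,\delta_{22})|\le C\|V\|\,\|\ell^{1/2}\delta\|$.*

*Proof.* Let $\Pi_\pm$ project on $\pm e>0$, and define $\gamma_\pm=\mp\frac12\Pi_\pm\delta_{22}\Pi_\pm$. Then $0\le\gamma_\pm\le1$. The identity $\delta^2=-S_0\delta-\delta S_0$ gives

$$
4\tau\big[|e|(\gamma_++\gamma_-)\big]=\||e|^{1/2}P_2\delta\|^2\le\|\ell^{1/2}\delta\|^2 .
$$

*Terms with $\gamma_\pm$.* We use Rumin's argument [10]. The Hessian bound gives $\int1_{|e|\le u}\le u/\pi$, as is seen in polar coordinates around the minimum of $e$.

Let $\rho$ be the density of $f\gamma_\pm f^*$, with $|f|\le1$. Let $\rho_u$ be the same density with $f$ restricted to $|e|>u$. The triangle inequality and $\gamma_\pm\le1$ give $\sqrt\rho\le\sqrt{\rho_u}+\sqrt{u/\pi}$. Hence

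$$
\tau(|e|\gamma_\pm)\ge\int_0^\infty\overline{\rho_u}\,du\ge\frac\pi6\,\overline{\rho^2}.
$$

The Cauchy-Schwarz inequality, with $f=f_1^*$ and $f=f_2$, bounds these terms as claimed.

*Terms across the Fermi surface.* By the Cauchy-Schwarz inequality, these are at most $2\big(\sum_k|V_k|^2[\chi(k)+\chi(-k)]\big)^{1/2}\|\ell^{1/2}\delta\|$, where

$$
\chi(k)=\int\frac{1_{e(p)<0<e(p+k)}}{e(p+k)-e(p)} .
$$

It remains to bound $\chi$ uniformly. Use coordinates $t$ along $k$ and $y$ across it, and write $k$ for $|k|$. On the line at height $y$, let the Fermi sea be an interval of length $d(y)>0$ centered at $t_0$. Put $\beta(t)=(t-t_0)^2-d^2/4$.

The functions $e-\beta/2$ and $3\beta/2-e$ are convex and vanish at the ends of the interval. Hence $1/2\le e/\beta\le3/2$. The denominator of $\chi$ is then at least $k(t-t_0+k/2)$, and the $t$ integral is at most

$$
I(y)=\frac1k\ln\frac{d+k}{|d-k|}.
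$$

Define $\Phi(y)=\min_t\max\{e(t,y),e(t+k,y)\}$. The function $\Phi-y^2/2$ is convex. The comparison with $\beta$ shows that $\Phi$ has the sign of $k^2-d^2$ and that $|\Phi|\le\frac38|k^2-d^2|$.

Where $d>k$, we have $I\le2/\sqrt{d^2-k^2}\le C/\sqrt{-\Phi}$. Convexity gives $\int_{\Phi<0}dy/\sqrt{-\Phi}\le\sqrt2\pi$.

Where $d<k$, we have $I\le k^{-1}\ln(3k^2/2\Phi)$. The set $0<\Phi\le u$ has length at most $2\sqrt{2u}$, so this region contributes at most $4\sqrt3$.

Thus $\chi\le C$. ∎

### E. Comparison with an arbitrary order parameter

To justify the cyclic use of traces, we replace $W$ by $1$ for $|p|>R$, with $R$ large. There $Z$ becomes $\Xi$, and the two size estimates in Eq. (5) still hold. We let $\Lambda\to\infty$ first and $R\to\infty$ afterward, at fixed $D$.

Put $\mathcal W=UWU^\dagger$ and $Y=W^\dagger BW-B$. Section III C gives

$$
\mathcal W^\dagger M[D]\mathcal W=M^0[D]-\zeta P+U(Z+Y)U^\dagger.\tag{10}
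$$

We take $S=\mathcal W^\dagger\operatorname{sgn}(M[D])\,\mathcal W$. Since $U$ is smooth, $\mathcal W-1$ remains trace class after multiplication by any power of $p$. Therefore $\mathcal G$ is finite by Eq. (2), and $|M[D]|$ may be replaced by $\mathcal W^\dagger|M[D]|\mathcal W$ in Eq. (1).

Multiply Eq. (10) by $S$ and take the trace. The operator $Y$ and the part of $Z$ with $|p|\le R$ are trace class, while the rest of $Z$ commutes with $U$. So $U$ may be moved onto $S$ in these terms.

For the plane wave, $\tau_\Lambda|M_c|=\tau_\Lambda(L+ZS_0)+o_R(1)$. The error is the integral over $|p|>R$ of $\frac12\mathrm{tr}\,|M_c|F^2=O(p^{-4})$. Also $\tau(YS_0)=\tau(BF)+o_R(1)$. Subtracting the two potentials and using Lemma 2(a), we obtain

$$
\Omega[\Delta]-\Omega[\Delta_0e^{iQ\cdot r}]=\mathcal G+\lim_{\Lambda\to\infty}\Big[\frac\zeta2\tau_\Lambda(PS)-\frac12\tau_\Lambda(Z\delta)\Big]-\frac12\tau(Y\delta)+\Theta+o_R(1),\tag{11}
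$$

where $\Theta=\kappa(\overline{|D|^2}-\Delta_0^2)-\frac12\tau(BF)$. We bound the four corrections to $\mathcal G$ in turn.

*(1) The imbalance.* By Lemma 2(b), this term is at least $-2|\zeta|\mathcal G/\min E$. Moreover, $\min E=E_g+O(\epsilon)$.

*(2) The term with $Z$.* Split $Z$ into the part $Z'=\frac12(Z+S_0ZS_0)$, which commutes with $S_0$, and a remainder. From $\delta^2=-S_0\delta-\delta S_0$,

$$
\tau_\Lambda(Z'\delta)=-\tfrac12\tau_\Lambda(Z'S_0\delta^2).
$$

The matrix $\ell^{1/2}S_0\ell^{-1/2}$ is bounded, so Eqs. (5) and (9) bound this by $C\epsilon\mathcal G$.

The remainder is supported on $|p|>R$. Its $13$ and $31$ entries are $O(|p|^{-1})$, and its other entries are $O(p^{-2})$. Since $\ell_1\ge\langle p\rangle$, it contributes $o_R(1)\sqrt{\mathcal G}$.

*(3) The term with $Y$.* With $K=W-1$, we have $Y=BK+(BK)^\dagger+K^\dagger BK$. By Eqs. (7) and (8), $B=-2A\cdot p+V(r)$ with $\|A\|+\|V\|\le C\sqrt{\mathcal N}$. The properties of $w$ then give $\|BK\|\le C\epsilon\sqrt{\mathcal N}$.

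The operator $B$ has no entries in row or column 2. Thus $\delta_{22}$ meets only $(K^\dagger BK)_{22}$, which is a finite sum of terms $f_1Vf_2$ with $|f_j|\le C\epsilon$. Lemma 3 applies to these. The other entries of $\delta$ carry a weight of at least $1$ on one index, so the Cauchy-Schwarz inequality applies to them. Altogether,

$$
|\tau(Y\delta)|\le C\epsilon\sqrt{\mathcal N}\,\|\ell^{1/2}\delta\|\le C\epsilon\,\mathcal G .
$$

*(4) The term $\Theta$.* Equation (8) gives

$$
\tau(BF)=2\,\mathrm{Re}\,\overline\eta\int F_{13}-2\,\overline{A_{33}}\cdot\!\int pF_{33}-\Big[\overline{(A^2)_{33}}+(\mu_3+1)\overline{\psi^2}\Big]\int F_{33}.
$$

In addition, $|D|^2-\Delta_0^2=2\Delta_0\,\mathrm{Re}\,\eta+|\eta|^2+|D\psi|^2$. The terms linear in $\eta$ and $A$ cancel by Eq. (6). The remaining terms are $O(\epsilon\mathcal N)$, and hence $O(\epsilon\mathcal G)$.

Collecting these bounds, the left side of Eq. (11) is at least

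$$
\Big(1-\frac{|\mu_1-\mu_3|}{E_g}-C\epsilon\Big)\mathcal G-o_R(1)\big(1+\sqrt{\mathcal G}\big).
$$

By Eq. (3), the first bracket is bounded below by a positive constant for small $\epsilon$. We absorb $\sqrt{\mathcal G}\le1+\mathcal G$, apply Lemma 2(c), and let $R\to\infty$. This proves Eq. (4). Uniqueness and the reflection $y\to-y$ then force $q_y=0$, which completes the proof of Theorem 1. ∎

## IV. Pairing momentum across the BCS-BEC crossover

A unique minimizer varies continuously with the parameters. At fixed chemical potentials, the window (3) is preserved when $E_b$ increases. For sufficiently small $\epsilon$, the CFF state therefore evolves toward the BEC side without a first-order transition along any compact such path.

Counting the negative eigenvalues of $M_c$ gives the density difference

$$
n_1+n_2-n_3=\int1_{e<0}=\frac{\max(\mu_1,0)}{4\pi}+O(\epsilon^2).
$$

For $\mu_1>0$ and small $\epsilon$, the second well thus holds an unpaired Fermi sea. The pairing momentum has a contribution from the paired atoms and one from this sea.

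**Theorem 2.** *Fix parameters in the window (3), and fix $\alpha>0$ with $\alpha^2\ge4\mu$. As $h\to0$, the ground state has*

$$
Q_x=-\frac\alpha2+h^2E_b\,(I_1-I_2)+O(h^4),\tag{12}
$$

*where*

$$
I_1=\alpha\int_{E_b}^\infty\frac{(s+\alpha^2)\,ds}{s^2\,\big(s^2+\alpha^4-4\mu\alpha^2+2\alpha^2\Delta_*^2/s\big)^{3/2}},
$$

$$
I_2=\frac4\pi\int_{|k-\alpha\hat x|^2<\mu_1}\frac{k_x\,d^2k}{\big[(\alpha^2-2\alpha k_x)(k^2+|k-\alpha\hat x|^2-2\mu)-\Delta_*^2\big]^2}.
$$

*Proof.* Put $p'=p+q/2$, $\xi'=p'^2+q^2/4-\mu$, $E'=\sqrt{\xi'^2+\Delta_0^2}$ and $v^2=(1-\xi'/E')/2$. At $h=0$, the lower eigenvalue of the $(1,3)$ block lies below $\xi_2$ by

$$
E'+\xi'+\alpha^2-2\alpha p_x'-\alpha q_x .
$$

At $q=0$ this exceeds $2\xi+\alpha^2-2\alpha|p|\ge\alpha^2/2-2\mu\ge0$. The occupied levels are therefore nondegenerate, and their shifts give the $h^2$ coefficient of the potential,

$$
\Omega^{(2)}=-\int\frac{v^2}{E'+\xi'+\alpha^2-2\alpha p'_x-\alpha q_x}+\int_{\xi_2<0}\frac{\xi_2+\xi_3}{(\xi_2-\xi_1)(\xi_2+\xi_3)-\Delta_0^2}.\tag{13}
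$$

The gradient of $\Omega(\Delta_0,q)$ involves only the $13$ and $33$ entries of the occupied spectral projectors. These entries are even analytic functions of $h$, and their $h$-dependent parts decay at least as $p^{-6}$. The Fermi surface sweeps an area $O(h^2)$, on which these entries of the middle projector are themselves $O(h^2)$. Hence

$$
\nabla\Omega=\nabla\Omega^{(0)}+h^2\nabla\Omega^{(2)}+O(h^4)
$$

uniformly near $(\Delta_*,0)$. The Hessian of $\Omega^{(0)}$ there is diagonal, so

$$
q_x=-\frac{h^2}{n_*}\,\partial_{q_x}\Omega^{(2)}(\Delta_*,0)+O(h^4).
$$

The derivative of the first term in Eq. (13) is $-\alpha\int v^2(s+\alpha^2-2\alpha p_x)^{-2}$, with $s=E+\xi$. We use

$$
v^2d\xi=\frac{\Delta_*^2}{2s^2}\,ds,\qquad p^2=\mu+\frac12\Big(s-\frac{\Delta_*^2}{s}\Big),
$$

and $s=E_b$ at $p=0$. The angular average of $(a-b\cos\varphi)^{-2}$ is $a(a^2-b^2)^{-3/2}$. This yields $I_1$.

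In the second term we hold $k=p+q$ fixed. Only $\xi_3$ then depends on $q$, with $\partial_{q_x}\xi_3=-2k_x$ at $q=0$. This yields $I_2$. ∎

### A. Strong SOC

Put $t=E_b/s$ and $x=E_b/\alpha^2$. Then

$$
\alpha^3E_bI_1=\int_0^1\frac{(1+x/t)\,dt}{\big[1+x^2/t^2+2xt-4\mu(1-t)/\alpha^2\big]^{3/2}} .
$$

Without the last two terms in the bracket, the integral is $1+x[\ln(2/x)-3]+O(x^2)$. Those two terms add $3\mu/\alpha^2-3x/2$ at first order. Since $I_2=O(\alpha^{-7})$, we obtain

$$
Q_x=-\frac\alpha2+\frac{h^2}{\alpha^3}\left[1+\frac{3\mu+E_b\big(\ln(2\alpha^2/E_b)-\frac92\big)}{\alpha^2}+O\!\Big(\frac{\ln\alpha}{\alpha^4}\Big)\right]+O(h^4),\tag{14}
$$

where the last error is at fixed $\alpha$.

The leading $1$ in the bracket reproduces the band minimum $-\sqrt{\alpha^2/4-h^2/\alpha^2}$ to order $h^2$. This is the value given by the parabolic approximation of Ref. [5]. The next term depends on both chemical potentials and on $E_b$. The pairing momentum is therefore not invariant.

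As an illustration, take the parameters of Ref. [5], namely $\alpha=3$, $h=0.8$, $E_b=0.5$ and $\mu_{12}=-1.5$. The window (3) is then approximately $-0.03<\mu_3<2.03$. At $\mu_3=0.75$, the displayed terms of Eq. (14) give $Q_x\approx-1.472$. The band minimum is at $-1.476$, and the reported value is $-1.47$. The leading slope is $\partial Q_x/\partial\mu_3=3h^2/2\alpha^5\approx0.004$, which is hard to detect at two decimal places.

### B. Strong binding

For $E_b\to\infty$ at fixed $\alpha$, $\mu_1$ and $\mu_3$, we have $I_1\simeq\alpha/3E_b^3$ and $I_2=O(E_b^{-4})$. To order $h^2$,

$$
Q_x\simeq-\frac\alpha2+\frac{h^2\alpha}{3E_b^2}.
$$

The pairing momentum thus moves from near the band minimum to the bare value $-\alpha/2$. The same limiting value was found for the three-dimensional dimer in Ref. [3].

## V. Conclusions

We have proved that the CFF superfluid is the unique mean-field ground state among all periodic order parameters, in the window (3) and for $h\le\epsilon_0\sqrt{1+\alpha^2}$. The stability bound (4) holds in the presence of the unpaired Fermi surface. The state continues to the BEC side, and its pairing momentum is given by Eq. (12), which replaces the reported invariance.

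We have not evaluated $\epsilon_0$. Theorem 1 therefore does not certify the particular point $\alpha=3$, $h=0.8$, and the numbers in Sec. IV A are evaluations of a truncated expansion. The results also do not cover the FF1 and FF2 phases of Ref. [5] outside our parameter range, or fluctuations beyond mean field. Whether modulated order appears at the edge of the CFF phase remains open.

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964).

[2] A. I. Larkin and Y. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[3] L. Zhou, X. Cui, and W. Yi, Phys. Rev. Lett. **112**, 195301 (2014).

[4] F. Qin, F. Wu, W. Zhang, W. Yi, and G.-C. Guo, Phys. Rev. A **92**, 023604 (2015).

[5] Y. Lu, L. Zhou, and Y. Zhang, Fulde-Ferrell superfluids in an asymmetric three-component Fermi gas, arXiv:2602.24006.

[6] C. Hainzl and R. Seiringer, J. Math. Phys. **57**, 021101 (2016).

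[7] A. Deuchert, A. Geisinger, C. Hainzl, and M. Loss, Persistence of translational symmetry in the BCS model with radial pair interaction, arXiv:1612.03303.

[8] M. Lemm and B. Roos, A first-order phase transition in spin-imbalanced BCS theory of superconductivity, arXiv:2610.38961.

[9] R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011); Duke Math. J. **162**, 435 (2013).

[10] M. Rumin, Duke Math. J. **160**, 567 (2011).

[11] R. T. Seeley, Proc. Symp. Pure Math. **10**, 288 (1967).

[12] M. Randeria, J.-M. Duan, and L.-Y. Shieh, Phys. Rev. B **41**, 327 (1990).
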